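\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[H\"older parameterization by one subdivision rule]{H\"older parameterization of connected attractors by one subdivision rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a connected attractor of an iterated function system with similarity dimension $s$ in a complete metric space. Badger and Vellis proved that any two points of $K$ are joined in $K$ by a $(1/s)$-H\"older curve, and that $K$ itself is a $(1/\alpha)$-H\"older curve for every $\alpha>s$. We give a short, self-contained proof that obtains both statements from one subdivision rule in the style of Hilbert's curve. The point is that $N$ pieces covering $K$ can all be visited in $2N$ steps, and that the factor $2$ has an arbitrarily small effect on the H\"older exponent when the pieces are small.
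\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The regularity of Hilbert's space-filling curve \cite{Hilbert} comes from a count. A square consists of four half-size copies of itself, which can be visited one after another. Giving each copy a quarter of the available time, at every scale, produces a map with H\"older exponent $\log 2/\log 4=1/2$. For a general connected attractor, the copies may be distorted, they may overlap, and there may be no route that visits each of them exactly once. In this note we show that Hilbert's count still suffices to prove the two main theorems of Badger and Vellis \cite{BV}.

An \emph{iterated function system} (IFS) on a complete metric space $(X,d)$ is a finite nonempty family $\mathcal F$ of maps $\phi:X\to X$ with Lipschitz constants $\Lip\phi<1$. Its \emph{attractor} is the unique nonempty compact set $K$ with $K=\bigcup_{\phi\in\mathcal F}\phi(K)$; see Hutchinson \cite{Hutchinson}. Its \emph{similarity dimension} $s$ is determined by
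\[
\sum_{\phi\in\mathcal F}(\Lip\phi)^s=1,
\]
with $s=0$ if at most one of the maps is nonconstant. A map $f:[0,1]\to X$ is \emph{$(1/\alpha)$-H\"older with constant $H$} if $d(f(t),f(t'))\le H|t-t'|^{1/\alpha}$ for all $t,t'\in[0,1]$. Constant maps count as H\"older for every exponent.

\begin{thm}[H\"older connectedness {\cite[Theorem 1.1]{BV}}]\label{thm:connect}
Suppose that an IFS on a complete metric space has similarity dimension $s$ and a connected attractor $K$. For all $x,y\in K$, there is a $(1/s)$-H\"older map $f:[0,1]\to K$ with $f(0)=x$ and $f(1)=y$.
\end{thm}

\begin{thm}[H\"older parameterization {\cite[Theorem 1.2]{BV}}]\label{thm:main}
Under the same hypotheses, for every $\alpha>s$ there is a $(1/\alpha)$-H\"older map of $[0,1]$ onto $K$.
\end{thm}

Both statements quantify Hata's theorem \cite{Hata} that a connected attractor is a continuous image of an interval. H\"older paths also appear in Bousch's work on connectedness loci of IFS \cite{Bousch}. For self-similar sets in Euclidean space with the open set condition, Remes \cite{Remes} reached the endpoint $\alpha=s$, and \cite{BV} extends his result to self-similar sets in metric spaces with positive $s$-dimensional Hausdorff measure. Rao and Zhang \cite{RZ} and Dai, Rao, and Zhang \cite{DRZ} build space-filling curves for self-similar sets from substitution rules, assuming an order structure or a finite skeleton. The general theorem of Banakh, Martyniuk, Nowak, and Strobin on Peano continua \cite{BMNS} gives Theorem \ref{thm:main} in the range $\alpha>2s$. Whether $\alpha=s$ is always allowed is asked in \cite{BV}, and we do not address that question.

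The proof in \cite{BV} has two stages. First, $K$ is embedded in $\ell_\infty$, and the paths in Theorem \ref{thm:connect} are found as limits of polygonal curves. Second, infinitely many of these paths are assembled into a tree. The tree is parameterized by another sequence of approximations, with one family of intervals for traveling along edges and another reserved for later branches. Shaw and Vellis \cite{SV}, who treat infinite systems, also construct connecting paths first and then insert them at every scale.

Our proof of Theorem \ref{thm:main} uses no connecting paths and no approximating curves. In outline, cover $K$ by $N$ copies of itself, each shrunk by a factor of at most $\delta$. Since $K$ is connected, one can walk from any copy to any other in at most $2N$ steps, passing through all of them. Divide the time among the steps and repeat inside each step, \emph{treating a return visit exactly like a first visit}. The resulting curve fills $K$ and is $(1/\alpha)$-H\"older as soon as $2N\delta^\alpha\le 1$. We can take $N$ of order $\delta^{-s}$, so for $\alpha>s$ this holds once $\delta$ is small. The same rule, applied to walks without repetitions, proves Theorem \ref{thm:connect}.

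The ingredients are familiar. Chains of intersecting pieces go back to Hata, the covers in Lemma \ref{lem:cover} are the usual stopping-time covers (cf.~\cite{Hutchinson} and \cite[\S2.3]{BV}), and the bound $2N$ is the classical doubling of a spanning tree. Allotting time to the pieces of a chain according to powers of their Lipschitz constants is the idea of \cite[\S3.1]{BV}, so for Theorem \ref{thm:connect} we only shorten their argument. The main simplification is the observation that this rule, with repetitions allowed, already proves Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Iterated function systems}
Fix an IFS with similarity dimension $s$ and connected attractor $K$. Both theorems are trivial if $K$ is a point, so assume that $\diam K>0$. Let $\phi_1,\dots,\phi_k$ be the nonconstant maps of the IFS, and put $L_i:=\Lip\phi_i\in(0,1)$. The set $\bigcup_i\phi_i(K)$ is closed and omits at most finitely many points of $K$. Since $K$ has no isolated points, it omits none. A single contraction cannot map $K$ onto itself, so $k\ge2$ and $s>0$. Thus,
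\begin{equation}\label{eq:ifs}
K=\bigcup_{i=1}^k\phi_i(K)\qquad\text{and}\qquad\sum_{i=1}^kL_i^s=1.
\end{equation}

\subsection{Words and covers}
For a word $w=i_1\cdots i_n$ in the alphabet $A:=\{1,\dots,k\}$, write
\[
\phi_w:=\phi_{i_1}\circ\dots\circ\phi_{i_n},\qquad L_w:=L_{i_1}\cdots L_{i_n},\qquad K_w:=\phi_w(K).
\]
For the empty word, $\phi_w$ is the identity and $L_w=1$. For all words $u$ and $w$,
\[
L_{uw}=L_uL_w,\qquad K_{uw}=\phi_u(K_w)\subset K_u,\qquad \diam K_u\le L_u\diam K.
\]
A \emph{cover} is a finite set $W$ of nonempty words with $\bigcup_{w\in W}K_w=K$. For example, $A$ is a cover. We write $\lambda_W:=\min_{w\in W}L_w$ and $\lambda:=\lambda_A$.

\begin{lem}[fine covers]\label{lem:cover}
For each $\delta\in(0,1)$, there is a cover $W$ such that $\lambda\delta<L_w\le\delta$ for all $w\in W$, and $\card W\le(\lambda\delta)^{-s}$.
\end{lem}

\begin{proof}
Start with the empty word alone. As long as some word $w$ in the collection has $L_w>\delta$, replace it by $w1,\dots,wk$. Only finitely many words have $L_w>\delta$, so the process stops, and then $\lambda\delta<L_w\le\delta$ for every remaining word. By \eqref{eq:ifs}, each replacement preserves the identities $\bigcup_w K_w=K$ and $\sum_w L_w^s=1$. The second identity gives the bound on $\card W$.
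\end{proof}

\section{H\"older curves from chains}

Let $W$ be a cover and let $x,y\in K$. A \emph{chain in $W$ from $x$ to $y$} is a sequence $w_1,\dots,w_n$ of words in $W$, with repetitions allowed, such that
\[
x\in K_{w_1},\qquad y\in K_{w_n},\qquad K_{w_i}\cap K_{w_{i+1}}\ne\emptyset\quad\text{for }1\le i<n.
\]
The chain is \emph{full} if every word of $W$ occurs in it.

\subsection{The subdivision rule and H\"older connectedness (Proof of Theorem \ref{thm:connect})}

\begin{lem}[short chains]\label{lem:chain}
For every cover $W$ and all $x,y\in K$, there exist
\begin{enumerate}
\item a chain in $W$ from $x$ to $y$ without repetitions, and
\item a full chain in $W$ from $x$ to $y$ with at most $2\card W$ terms.
\end{enumerate}
\end{lem}

\begin{proof}
Call $v,w\in W$ adjacent if $K_v\cap K_w\ne\emptyset$. This graph is connected, since otherwise $K$ would split into two disjoint nonempty compact sets. A shortest path from a word $v$ with $x\in K_v$ to a word $w$ with $y\in K_w$ gives (1).

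For (2), start with the chain from (1). While it is not full, some word $v$ in it is adjacent to a word $w$ not in it; replace one occurrence of $v$ by $v,w,v$. Each such step adds one new word and two terms.
\end{proof}

The next proposition contains the whole construction.

\begin{prop}[subdivision rule]\label{prop:rule}
Let $\alpha>0$ and let $W$ be a cover. Suppose that every pair of points in $K$ is joined by a chain $w_1,\dots,w_n$ in $W$ with
\begin{equation}\label{eq:cost}
L_{w_1}^\alpha+\dots+L_{w_n}^\alpha\le1.
\end{equation}
Then for all $x,y\in K$, there is a $(1/\alpha)$-H\"older map $f:[0,1]\to K$ with constant $2\lambda_W^{-1}\diam K$ such that $f(0)=x$ and $f(1)=y$. If the chains in \eqref{eq:cost} can always be chosen full, then $f$ can be chosen onto.
\end{prop}

\begin{proof}
\emph{Construction.} We build successive partitions of $[0,1]$ into closed intervals, label each interval by a word, and define $f$ at the endpoints. Every labeled interval $(I,u)$ will satisfy
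\begin{equation}\label{eq:label}
|I|\ge L_u^\alpha\qquad\text{and}\qquad f(\partial I)\subset K_u.
\end{equation}
Generation $0$ is $[0,1]$, labeled by the empty word, with $f(0):=x$ and $f(1):=y$.

Given $(I,u)$ with $I=[a,b]$, choose $x',y'\in K$ with $\phi_u(x')=f(a)$ and $\phi_u(y')=f(b)$. Choose a chain $w_1,\dots,w_n$ from $x'$ to $y'$ that satisfies \eqref{eq:cost}. Cut $I$ into consecutive intervals $I_1,\dots,I_n$ with lengths proportional to $L_{w_1}^\alpha,\dots,L_{w_n}^\alpha$. At the common endpoint of $I_i$ and $I_{i+1}$, let $f$ take any value in $\phi_u(K_{w_i}\cap K_{w_{i+1}})$. The \emph{children} of $(I,u)$ are the labeled intervals $(I_i,uw_i)$. They satisfy \eqref{eq:label}, because $f(\partial I_i)\subset\phi_u(K_{w_i})$ and, by \eqref{eq:cost},
\[
|I_i|\ge L_{w_i}^\alpha|I|\ge L_{uw_i}^\alpha.
\]

Now let $t\in[0,1]$. Along any infinite line of descent whose intervals contain $t$, the compact sets $K_u$ decrease to a single point. If $t$ is an endpoint in some generation, then by \eqref{eq:label} this point is the value $f(t)$ already assigned. Otherwise there is only one such line, and we define $f(t)$ to be this point. Consequently,
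\begin{equation}\label{eq:image}
f(I)\subset K_u\qquad\text{for every labeled interval }(I,u).
\end{equation}

\emph{H\"older estimate.} Let $0\le t<t'\le1$ and put $r:=(t'-t)^{1/\alpha}\in(0,1]$. Starting from generation $0$, keep replacing $(I,u)$ by its children as long as $\lambda_WL_u\ge r$. This ends with a finite partition of $[0,1]$ whose labels satisfy
\[
r\le L_u<r/\lambda_W.
\]
By \eqref{eq:label}, each interval of this partition has length at least $r^\alpha=t'-t$. Hence $t$ and $t'$ lie in one interval or in two intervals with a common endpoint. By \eqref{eq:image},
\[
d(f(t),f(t'))\le 2\lambda_W^{-1}r\diam K,
\]
as required.

\emph{Surjectivity.} Suppose that we always choose full chains. Then $\bigcup_iK_{uw_i}=K_u$ at every subdivision, so the sets $K_u$ of each generation cover $K$. Each of them meets $f([0,1])$, and their diameters tend to $0$ uniformly as the generation increases. Thus the compact set $f([0,1])$ is dense in $K$, and so it equals $K$.
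\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connect}]
By Lemma \ref{lem:chain}(1), any two points of $K$ are joined by a chain in $A$ without repetitions. By \eqref{eq:ifs}, such a chain satisfies \eqref{eq:cost} with $\alpha=s$. Apply Proposition \ref{prop:rule} with $W=A$.
\end{proof}

\subsection{H\"older parameterization (Proof of Theorem \ref{thm:main})}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\alpha>s$, define $\delta\in(0,1)$ by $\delta^{\alpha-s}=\lambda^s/2$, and let $W$ be the cover from Lemma \ref{lem:cover}. By Lemma \ref{lem:chain}(2), any two points of $K$ are joined by a full chain $w_1,\dots,w_n$ in $W$ with $n\le2(\lambda\delta)^{-s}$. Therefore,
\[
L_{w_1}^\alpha+\dots+L_{w_n}^\alpha\le2(\lambda\delta)^{-s}\delta^\alpha=1,
\]
and Proposition \ref{prop:rule} gives a $(1/\alpha)$-H\"older map of $[0,1]$ onto $K$.
\end{proof}

\begin{rem}
The proof gives the H\"older constants
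\[
\frac{2}{\lambda}\diam K\quad\text{in Theorem \ref{thm:connect}},\qquad
\frac{2}{\lambda}\Bigl(\frac{2}{\lambda^{s}}\Bigr)^{1/(\alpha-s)}\diam K\quad\text{in Theorem \ref{thm:main}}.
\]
It also shows that the parameterization in Theorem \ref{thm:main} can start and end at any prescribed points of $K$. The localized form of Theorem \ref{thm:connect} in \cite[\S3.1]{BV}, which joins two points of $K_w$ inside $K_w$ in time $L_w^s$, follows by passing from $f$ to $t\mapsto\phi_w(f(t/L_w^s))$.
\end{rem}

\begin{thebibliography}{BMNS23}

\bibitem[BV21]{BV}
M.~Badger and V.~Vellis, \emph{H\"older parameterization of iterated function systems and a self-affine phenomenon}, Anal. Geom. Metr. Spaces \textbf{9} (2021), 90--119. arXiv:1910.08850.

\bibitem[BMNS23]{BMNS}
T.~Banakh, T.~Martyniuk, M.~Nowak, and F.~Strobin, \emph{A controlled Hahn--Mazurkiewicz theorem and its applications}, arXiv:2305.17200 (2023).

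\bibitem[Bou93]{Bousch}
T.~Bousch, \emph{Connexit\'e locale et par chemins h\"olderiens pour les syst\`emes it\'er\'es de fonctions}, preprint, 1993.

\bibitem[DRZ19]{DRZ}
X.-R.~Dai, H.~Rao, and S.-Q.~Zhang, \emph{Space-filling curves of self-similar sets (II): edge-to-trail substitution rule}, Nonlinearity \textbf{32} (2019). arXiv:1511.05411.

\bibitem[Hat85]{Hata}
M.~Hata, \emph{On the structure of self-similar sets}, Japan J. Appl. Math. \textbf{2} (1985), 381--414.

\bibitem[Hil91]{Hilbert}
D.~Hilbert, \emph{Ueber die stetige Abbildung einer Linie auf ein Fl\"achenst\"uck}, Math. Ann. \textbf{38} (1891), 459--460.

\bibitem[Hut81]{Hutchinson}
J.~E.~Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem[RZ16]{RZ}
H.~Rao and S.-Q.~Zhang, \emph{Space-filling curves of self-similar sets (I): iterated function systems with order structures}, Nonlinearity \textbf{29} (2016). arXiv:1509.06276.

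\bibitem[Rem98]{Remes}
M.~Remes, \emph{H\"older parametrizations of self-similar sets}, Ann. Acad. Sci. Fenn. Math. Diss. \textbf{112} (1998).

\bibitem[SV24]{SV}
E.~Shaw and V.~Vellis, \emph{Parametrizability of infinitely generated attractors}, Ann. Fenn. Math. \textbf{49} (2024). arXiv:2304.06012.

\end{thebibliography}

\end{document}
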